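\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bx}{A(X,E)}
\newcommand{\ay}{A(Y,F)}

\begin{document}

\title{\bf Biseparating maps and realcompactness: a proof without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Araujo's theorem that an additive biseparating map between suitable spaces of vector-valued continuous functions on $X$ and $Y$ makes the realcompactifications of $X$ and $Y$ homeomorphic. It covers modules over normal local rings, as well as spaces of bounded functions with values in infinite-dimensional normed spaces. A ring isomorphism from $C(X,\R)$ onto $C(Y,\R)$ is obtained directly, by taking limits along supports.
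\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be completely regular Hausdorff spaces, and let $E$ and $F$ be normed spaces over $\K=\R$ or $\mathbb{C}$. We write $C(X,E)$ for the continuous maps from $X$ to $E$ and $C^*(X,E)$ for the bounded ones, and we omit $E$ when it is $\K$.

By a classical theorem of Hewitt \cite{H}, the ring $C(X,\R)$ determines the realcompactification $\upsilon X$. Araujo, Beckenstein and Narici \cite{ABN} showed that a biseparating map between $C(X)$ and $C(Y)$ already gives a homeomorphism between $\upsilon X$ and $\upsilon Y$. For bounded scalar functions this fails, since $C^*(X)$ and $C^*(\beta X)$ are isomorphic rings. Araujo \cite{A} proved that it holds again for $C^*(X,E)$ and $C^*(Y,F)$ when $E$ and $F$ are infinite-dimensional, and also for a wide class of modules of vector-valued functions.

His proof has two stages. In the first, each point of $Y$ is given a unique support point in $\beta X$, and the resulting map is shown to be continuous and to extend to a homeomorphism of $\beta Y$ onto $\beta X$. In the second, functions built on a sequence of neighborhoods of a point of $\beta X\setminus\upsilon X$ show that $Y$ is carried into $\upsilon X$. Feng and Leung \cite[Theorems 3.4 and 3.8]{FL} follow the same two stages for nonlinear biseparating maps between the full spaces $C(X,E)$ and $C(Y,F)$, as do Leung and Tang \cite[Section 3]{LT1} for order isomorphisms. See \cite{LT2} for a survey of the subject.

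Here we dispense with the first stage. We show directly that, if $T$ is biseparating and $y\in Y$, then every real continuous function on $X$ is almost constant on the support of some $f$ with $(Tf)(y)\neq0$. It therefore has a limit along these supports. Limits respect sums and products, so we get a ring isomorphism, and we are back in Hewitt's setting. There are no support points to construct and no maps to extend. The sequences of neighborhoods and of cutoff functions are replaced by a single cutoff and the additivity of $T$.

Some ingredients come from earlier work. Lemma~\ref{basic}(ii) is a version for families of \cite[Lemma 4.2]{A}. The two test functions in Proposition~\ref{small}, one with integer multipliers and the other with a Riesz sequence, are adapted from \cite[Proposition 5.2]{A}, and so is the argument that the second one is bounded. Intersections of supports are used in \cite[Lemma 4.3]{A}, and completeness takes the place of compactness for metric spaces in \cite[Section 4]{FL}. None of these results is assumed. We quote only Riesz's lemma and Hewitt's theorem.

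\section{Definitions and notation}

The cozero set of a function $f$ is $c(f):=\{x: f(x)\neq0\}$. Two functions are {\em disjoint} if their cozero sets are. Closures are taken in $X$, $Y$ or $\R$. We write $\|f\|$ for the function $x\mapsto\|f(x)\|$ and $\|f\|_\infty$ for its supremum, and $\lfloor t\rfloor$ for the integer part of $t\in\R$.

\begin{definition}
{\em Let $\bx\subset C(X,E)$ and $\ay\subset C(Y,F)$ be additive subgroups. An additive bijection $T:\bx\to\ay$ is {\em biseparating} if, for all $f,g\in\bx$, the functions $f$ and $g$ are disjoint exactly when $Tf$ and $Tg$ are.}
\end{definition}

\begin{definition}
{\em A subring $A\subset C(X)$ is {\em normal} if any two disjoint closed subsets of $\beta X$ admit some $a\in A$, $0\le a\le1$, whose extension to $\beta X$ is $0$ on the first and $1$ on the second. It is {\em local} if it contains every continuous function that agrees near each point with some member of $A$.}
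\end{definition}

We work in either of the following settings, numbered as in \cite{A}.

\begin{itemize}
\item {\bf Situation 2.} $\bx\subset C(X,E)$ and $\ay\subset C(Y,F)$ are modules over normal local rings $A\subset C(X)$ and $B\subset C(Y)$, respectively.
\item {\bf Situation 3.} $\bx=C^*(X,E)$ and $\ay=C^*(Y,F)$, with $E$ and $F$ infinite-dimensional. These are modules over the normal rings $A:=C^*(X)$ and $B:=C^*(Y)$.
\end{itemize}

It is understood that there is no point at which all members of $\bx$, or all members of $\ay$, vanish. In \cite{A} this belongs to the standing requirement of compatibility; without it the zero modules would be a counterexample. The spaces $E$ and $F$ need not be complete, and $T$ need not be linear or continuous.

Normality is used only through the following consequence, obtained from the level sets at $0$ and $1$ of the extension of $\min\{1,\max\{0,w\}\}$.
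\begin{itemize}
\item[(N)] For each $w\in C(X,\R)$ there is $a\in A$ with $a=0$ on $\{w\le0\}$ and $a=1$ on $\{w\ge1\}$.
\end{itemize}
In particular $1\in A$. Also, {\em the sets $c(f)$, $f\in\bx$, form a base of $X$}. Indeed, given an open set $U$ and $x\in U$, choose $f$ with $f(x)\neq0$, and apply (N) to some $w$ with $w(x)=1$ and $w=0$ off $U$. Then $x\in c(af)\subset U$. The same holds on $Y$.

\section{Main results}

Our aim is the main theorem of \cite{A}, which is Theorem 3.4 there.

\begin{theorem}[Araujo]\label{main}
In Situations 2 and 3, the existence of a biseparating map $T:\bx\to\ay$ implies that $\upsilon X$ is homeomorphic to $\upsilon Y$.
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{ring}
In Situations 2 and 3, every biseparating map $T:\bx\to\ay$ induces a ring isomorphism $\Phi:C(X,\R)\to C(Y,\R)$ such that
\begin{equation}\label{range}
(\Phi u)\bigl(c(Tf)\bigr)\subset\cl u\bigl(c(f)\bigr)
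\end{equation}
for all $u\in C(X,\R)$ and $f\in\bx$.
\end{theorem}

\section{Proofs I}

From now on we are in Situation 2 or 3, and $T:\bx\to\ay$ is biseparating. The hypotheses are symmetric, so whatever is proved for $T$ holds for $T^{-1}$.

\begin{lemma}\label{basic}
Let $f$, $f'$, $k$ and $f_i$ $(i\in I)$ belong to $\bx$.
\begin{itemize}
\item[{\rm(i)}] $f=f'$ on $c(k)$ if and only if $Tf=Tf'$ on $c(Tk)$.
\item[{\rm(ii)}] $c(f)\subset\cl\bigcup_i c(f_i)$ if and only if $c(Tf)\subset\cl\bigcup_i c(Tf_i)$.
\end{itemize}
\end{lemma}

{\em Proof.}
The first condition in (i) says that $f-f'$ is disjoint from $k$. Since the cozero sets form a base, the first condition in (ii) says that every member of $\bx$ which is disjoint from all the $f_i$ is disjoint from $f$. Both statements are preserved by $T$ and by $T^{-1}$.
\hfill$\Box$

\begin{prop}\label{small}
Given $y\in Y$ and $u\in C(X,\R)$, there is a member of $\bx$ whose image under $T$ does not vanish at $y$, and on whose cozero set the oscillation of $u$ is at most $1$.
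\end{prop}

{\em Proof.}
Take $p\in\bx$ with $(Tp)(y)\neq0$. By (N), applied to $w=\frac12-\cos2\pi u$, there is $a\in A$ such that $a$ vanishes near each point where $u\in\Z$, and $1-a$ vanishes near each point where $u+\frac12\in\Z$. One of $T(ap)$ and $T((1-a)p)$ is nonzero at $y$. Replacing $(u,a)$ by $(u+\frac12,1-a)$ if necessary, we may suppose that
\[
f:=ap,\qquad g:=Tf\qquad\mbox{satisfy}\qquad g(y)\neq0.
\]

For any $\varphi:\Z\to\Z$, the function $\varphi(\lfloor u\rfloor)\,a$ agrees near each point with an integer multiple of $a$. It thus belongs to $A$ in Situation 2, and also in Situation 3 if $\varphi$ is bounded. In particular, for $n\in\Z$, the function $f_n$ that equals $f$ on $\{n<u<n+1\}$ and $0$ elsewhere belongs to $\bx$. The set $c(f)$ is the disjoint union of the sets $c(f_n)$.

Put $g_n:=Tf_n$. It is enough to show that $g_n(y)\neq0$ for some $n$, so suppose that $g_n(y)=0$ for all $n$. By Lemma~\ref{basic}(i), $g=g_n$ on $c(g_n)$, and hence on its closure. As $g(y)\neq0$, the point $y$ lies in none of the sets $\cl c(g_n)$. But $y\in\cl\bigcup_n c(g_n)$ by Lemma~\ref{basic}(ii). Therefore
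\begin{equation}\label{many}
\mbox{every neighborhood of $y$ meets infinitely many of the sets $c(g_n)$.}
\end{equation}

\begin{itemize}
\item {\em Case 1: Situation 2.}

The function $k:=\lfloor u\rfloor f$ belongs to $\bx$ and equals $nf$ on $c(f_n)$. By Lemma~\ref{basic}(i), $Tk=ng$ on $c(g_n)$. Since $\|g\|$ is bounded away from $0$ near $y$, (\ref{many}) makes $Tk$ unbounded on every neighborhood of $y$. This contradicts its continuity.

\item {\em Case 2: Situation 3.}

By Riesz's lemma, the infinite-dimensional normed space $F$ contains unit vectors ${\bf e}_n$, $n\in\Z$, at mutual distances at least $1/2$. Put
\[
l_n:=\|g_n\|\,{\bf e}_n\in C^*(Y,F),\qquad k_n:=T^{-1}l_n.
\]
Since $c(l_n)=c(g_n)$, the $l_n$ are pairwise disjoint, and so are the $k_n$. Moreover $c(k_n)\subset\cl c(f_n)\subset\{n\le u\le n+1\}$ by Lemma~\ref{basic}(ii). Thus the sum $k:=\sum_n k_n$ is locally finite, and $k$ is continuous.

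\medskip
{\bf Claim.} {\em $k$ is bounded.}

Otherwise there are distinct $n_1,n_2,\ldots$ with $\|k_{n_j}\|_\infty>j^2$. The terms of $l:=\sum_j l_{n_j}/j$ are disjoint, and the $j$th is bounded by $\|g\|_\infty/j$. So the series has its values in $F$ and converges uniformly, and $l\in C^*(Y,F)$. As $jl=l_{n_j}$ on $c(l_{n_j})$, Lemma~\ref{basic}(i) gives $jT^{-1}l=k_{n_j}$ on $c(k_{n_j})$. Hence $\|T^{-1}l\|_\infty>j$ for every $j$, which is absurd. This proves the claim.

\medskip
Now $k\in\bx$ and $k=k_n$ on $c(k_n)$, so $Tk=l_n=\|g\|\,{\bf e}_n$ on $c(g_n)$ by Lemma~\ref{basic}(i). The function $Tk/\|g\|$ is defined and continuous near $y$. By (\ref{many}), it takes infinitely many of the values ${\bf e}_n$ on every neighborhood of $y$, a contradiction.
\hfill$\Box$
\end{itemize}

\section{Proofs II}

{\em Proof of Theorem~\ref{ring}.}
For $y\in Y$, consider the nonempty family of nonempty sets
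\[
{\cal F}_y:=\{\cl c(f): f\in\bx,\ (Tf)(y)\neq0\}.
\]
It is a filter base on $X$. Indeed, if $y\in c(Tf_1)\cap c(Tf_2)$, choose $f$ with $y\in c(Tf)\subset c(Tf_1)\cap c(Tf_2)$. Then $\cl c(f)\subset\cl c(f_1)\cap\cl c(f_2)$ by Lemma~\ref{basic}(ii).

Let $u\in C(X,\R)$ and $\varepsilon>0$. Proposition~\ref{small}, applied to $u/\varepsilon$, gives $f$ with $y\in c(Tf)$ and $\diam u(\cl c(f))\le\varepsilon$. By Cauchy's criterion, the limit
\[
(\Phi u)(y):=\lim_{{\cal F}_y}u
\]
exists in $\R$. Being defined by limits, $\Phi$ preserves sums and products and satisfies (\ref{range}). With $f$ as just chosen, (\ref{range}) shows that $\Phi u$ oscillates by at most $\varepsilon$ on the neighborhood $c(Tf)$ of $y$. So $\Phi u$ is continuous.

In the same way $T^{-1}$ induces $\Psi:C(Y,\R)\to C(X,\R)$. Using (\ref{range}) for both maps, we get
\[
(\Psi\Phi u)\bigl(c(f)\bigr)\subset\cl(\Phi u)\bigl(c(Tf)\bigr)\subset\cl u\bigl(c(f)\bigr)
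\]
for every $f\in\bx$. Since $u$ is continuous and the sets $c(f)$ form a base, $\Psi\Phi u=u$. By symmetry $\Phi\Psi$ is also the identity.
\hfill$\Box$

\bigskip

{\em Proof of Theorem~\ref{main}.}
Hewitt's theorem states that, if the rings $C(X,\R)$ and $C(Y,\R)$ are isomorphic, then $\upsilon X$ and $\upsilon Y$ are homeomorphic (\cite{H}; see \cite[8.3 and 8.8]{GJ}). Apply it to $\Phi$.
\hfill$\Box$

\bigskip

\noindent{\bf Remarks.}

1. The homeomorphism is the same as in \cite{A}. Let $h:\upsilon Y\to\upsilon X$ be the one induced by $\Phi$, so that $(\Phi u)(y)=u^{\upsilon}(h(y))$ for $y\in Y$, where $u^{\upsilon}$ is the extension of $u$ to $\upsilon X$. These extensions determine the topology of $\upsilon X$, so ${\cal F}_y$ converges to $h(y)$. Hence every neighborhood of $h(y)$ contains some $c(f)$ with $(Tf)(y)\neq0$, which is the definition of a support point of $y$.

2. If $u$ is bounded, only finitely many $f_n$ in the proof of Proposition~\ref{small} are nonzero, and (\ref{many}) is already a contradiction. The two cases serve only to handle unbounded $u$. This is the step that fails for bounded scalar functions.

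\end{document}
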